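# Wiener–Hopf factorization and the reduced Einstein equations: existence, and the exact class of monodromy matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aniceto, Câmara, Cardoso and Rosselló proved that the canonical factorization of an analytic monodromy matrix solves the reduced Einstein equations, provided the factorization exists and is smooth in the coordinates. We remove both provisos, in both signatures and for every contour: they hold off the zero set of a nontrivial analytic function, the conformal factor. In the hyperbolic, positive definite case we also remove analyticity and prove a converse. There, factorization is a bijection from monodromy matrices of class $H^{1/2}_{\rm loc}$ onto weak solutions of locally finite energy.

## 1. Introduction

### Setting

The paper [1] studies $d(\rho\star A)=0$, where $A=M^{-1}dM$ and $M(\rho,v)$ is an $n\times n$ matrix. The equation is elliptic for $\sigma=1$ and hyperbolic for $\sigma=-1$. With $\tau$ the spectral parameter of [1], put
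$$r=\sqrt{-\sigma}\,\rho,\qquad z=\sqrt{-\sigma}\,\tau,\qquad a=v-r,\qquad b=v+r .$$
In both signatures, the field equation and the equations for the conformal factor $e^\psi$ become
$$\partial_a(rA_b)+\partial_b(rA_a)=0,\tag{1}$$
$$\psi_b=\tfrac r2\operatorname{tr}A_b^2,\qquad \psi_a=-\tfrac r2\operatorname{tr}A_a^2.\tag{2}$$
A monodromy matrix $W(u)$ defines the symbol
$$G(z)=W(u(z)),\qquad u(z)=v+\tfrac r2(z+z^{-1}).$$
An *admissible contour* $\Gamma$ is a Jordan curve around $0$ that is invariant under $z\mapsto1/z$. A *canonical factorization* is $G=YX$, where $X^{\pm1}$ are holomorphic on and inside $\Gamma$, $X(0)=I$, and $Y^{\pm1}$ are holomorphic on and outside $\Gamma$, including $\infty$. We set $M=Y(\infty)$.

### Known results

Theorem 6.1 of [1] says that $M$ solves (1) under four assumptions:

1. $G^{\pm1}$ are analytic near $\Gamma$ and invariant under a generalized transposition.
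2. That transposition preserves analyticity.
3. The canonical factorization exists.
4. The factors are sufficiently smooth in $(\rho,v)$.

The 2026 survey [4] still states the theorem in this conditional form. Existence is known for triangular $W$ (see [1, 5]), and classically near a regular axis point (see [6]). For rational $2\times2$ matrices, Câmara and Cardoso [3] give a determinant criterion. In [2] they treat diagonal Hölder symbols and give a criterion for other factorizations with $C^2$ factors. The interpretation of $e^\psi$ as a tau function is due to [10, 11, 12].

For $\sigma=-1$ and $n=2$, Hauser and Ernst [7] and Lenells and Mauersberger [8] treat non-analytic *classical* solutions by Riemann–Hilbert problems. Fuchs and Reisenberger [9] construct the monodromy matrix from smooth data on a null line, and state without proof that this map is invertible on suitably regular data.

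### New results

Let $\Omega\subset\mathbb C$ be a simply connected domain. For $a\ne b$ in $\Omega$ we factorize on $\Gamma=u^{-1}(\gamma)$, where $\gamma$ is any Jordan arc in $\Omega$ from $a$ to $b$. Every situation allowed by Assumption 1 is locally of this form (§2).

**Theorem A.** *Let $W:\Omega\to GL_n(\mathbb C)$ be holomorphic. There is a holomorphic function $D$ on $\Omega^2$, with $D(a,a)=1$, such that:*

1. *For $a\neq b$, the canonical factorization exists if and only if $D(a,b)\ne0$.*
2. *With $M(a,a)=W(a)$, the matrix $M$ is holomorphic and solves (1) on $\{D\neq0\}$. Both $DM$ and $DM^{-1}$ extend holomorphically to $\Omega^2$.*
3. *$\psi=\log D$ solves (2).*

*Consequently, for $\sigma=\pm1$, Assumption 1 alone gives the conclusion of [1, Theorem 6.1] outside a nowhere dense real-analytic set.*

The exceptional set cannot be omitted: for the Kerr solution it is the ergosurface [3].

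Now let $\sigma=-1$ and let $\Gamma$ be the unit circle $\mathbb T$. Let $\mathcal P$ be the space of positive definite Hermitian $n\times n$ matrices, with Riemannian metric $|\dot P|^2=\operatorname{tr}(P^{-1}\dot P)^2$. Real $2\times2$ matrices of determinant one describe vacuum gravitational waves with two polarizations.

A measurable map $W:(a,b)\to\mathcal P$ belongs to $H^{1/2}$ if
$$[W]^2=\iint_{(a,b)^2}\frac{\operatorname{dist}(W(x),W(y))^2}{(x-y)^2}\,dx\,dy<\infty .$$
Such maps can be unbounded on every interval, but $W^{\pm1}\in L^p$ for all $p<\infty$ (Lemma 2).

If $W^{\pm1}\in L^p(a,b)$ for some $p>2$, then $G^{\pm1}\in L^1(\mathbb T)$. There is then a unique factorization in the Hardy space (§3),
$$G=X^*MX\ \text{ on }\mathbb T,\qquad X^{\pm1}\in H^2,\quad X(0)=I,\quad M\in\mathcal P.\tag{3}$$
Write $M=M_W(a,b)$. With $T_N(G)=(\hat G_{j-k})_{j,k=0}^{N-1}$, define
$$E=\lim_{N\to\infty}\det T_N(G)/(\det M)^N.\tag{4}$$

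A *weak solution* on an open subset of $\{a<b\}$ is a continuous $\mathcal P$-valued map in $H^1_{\rm loc}$ that satisfies (1) in distributions. For an open interval $\mathcal I$, let $\mathcal T=\{(a,b)\in\mathcal I^2:a<b\}$. A weak solution on $\mathcal T$ has *locally finite energy* if
$$\iint_{c_1<a<b<c_2}(b-a)\big(|M_a|^2+|M_b|^2\big)\,da\,db<\infty\quad\text{for all }c_1,c_2\in\mathcal I.\tag{5}$$
No boundary condition is imposed on the axis $a=b$.

**Theorem B.**

1. *The map $W\mapsto M_W$ is a bijection from $H^{1/2}_{\rm loc}(\mathcal I;\mathcal P)$ onto the weak solutions on $\mathcal T$ of locally finite energy. Its inverse is $W(v)=\lim_{\rho\to0}M(v-\rho,v+\rho)$ for a.e. $v$. No other $W$ with $W^{\pm1}\in L^p_{\rm loc}$, $p>2$, yields such a solution. Reality and the condition $\det=1$ are preserved in both directions.*

2. *For every $a<b$ in $\mathcal I$, the function $\psi=\frac12\log E$ satisfies*
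$$4\psi(a,b)=\int_a^b(s-a)|M_b(a,s)|^2ds=\int_a^b(b-s)|M_a(s,b)|^2ds .$$
*Thus $\psi$ solves (2). It tends to $0$ at every point of the axis.*

3. *If $\mathcal I=\mathbb R$, the energy $\mathcal E=\frac14\int_0^\infty\rho(|M_\rho|^2+|M_v|^2)\,d\rho$ has the same value for a.e. $v$, and*
$$\tfrac12\log\Big(1+\frac{\Lambda}{4\pi^2}\Big)\le\mathcal E\le\frac{\Lambda}{8\pi^2},\qquad \Lambda=\iint_{\mathbb R^2}\frac{q(W(x),W(y))}{(x-y)^2}\,dx\,dy,$$
*where $q(P,P')=\operatorname{tr}(P^{-1}P'+P'^{-1}P)-2n$.*

**Theorem C.** *Every weak solution defined near a compact rectangle $[a_1,a_0]\times[b_0,b_1]\subset\{a<b\}$ agrees on that rectangle with $M_W$ for some $W\in H^{1/2}$. Analytic monodromy matrices do not suffice for this, whatever the admissible contour.*

In particular, the Kasner solution, which [1, §7] obtains from a meromorphic factorization, comes locally from a canonical one.

The tools for Theorem A are classical; its point is that no existence hypothesis remains, for any contour. Theorems B and C are the main contribution. They concern only $\sigma=-1$ and positive definite matrices.

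## 2. Proof of Theorem A

**Contours.** For $a\ne b$, the set $\mathcal A=u^{-1}(\Omega)$ is a double cover of $\Omega$ branched at two points, hence an annulus. It contains $u^{-1}(\gamma)$, which separates $0$ from $\infty$.

A canonical factorization on any Jordan curve $C\subset\mathcal A$ around $0$ continues to all of $\mathcal A$, by $X=Y^{-1}G$ and $Y=GX^{-1}$. So it does not depend on $C$. It is unique by Liouville's theorem.

Take $C$ real-analytic. Let $\Pi$ be the Cauchy projection of $L^2(C)^n=H_+\oplus H_-$ onto $H_+$, and put $T(G)=\Pi G|_{H_+}$. We use the standard fact [13] that $T(G)$ is invertible exactly when the canonical factorization exists, and that then
$$T(G)^{-1}=X^{-1}\Pi Y^{-1}.$$
Write $\tilde f(z)=f(1/z)$. Since $G=\tilde G=\tilde Y\tilde X$, we also have $T(G^{-1})^{-1}=\tilde Y\Pi\tilde X$. Applying these operators to the columns of $I$ gives
$$T(G)^{-1}I=X^{-1}M^{-1},\qquad T(G^{-1})^{-1}I=\tilde Y.\tag{6}$$
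The values at $z=0$ are $M^{-1}$ and $M$. Locally in $(a,b)$ the curve $C$ can be kept fixed. Hence, by (6), the factors are jointly holomorphic wherever they exist.

**Step 1: a determinant.** On $H_+$ we have $T(G)T(G^{-1})=1+K$, where $K=\Pi(G\Pi G^{-1}-\Pi)$. The kernel of $K$ is obtained by applying $\Pi$, in the variable $z$, to
$$\frac{G(z)G(z')^{-1}-I}{2\pi i\,(z'-z)}.$$
It is holomorphic on $\mathcal A^2$ and independent of $C$. So $K$ is trace class. By Cauchy's theorem applied to the Fredholm series,
$$E=\det\big(T(G)T(G^{-1})\big)$$
is independent of $C$. It is holomorphic in $(a,b)$ and unchanged by rescaling $z$.

To reach the diagonal, use $\zeta=z/r$, so that $u=v+\frac12(r^2\zeta+\zeta^{-1})$. Near a diagonal point we may take for $C$ a fixed large circle in the $\zeta$-plane. On it the symbol is holomorphic in $(a,b)$, also at $r=0$.

At $r=0$ the symbol is $W(v+1/(2\zeta))$, which is holomorphic and invertible outside $C$. Thus $X=I$, $M=W(v)$ and $E=1$ there. So $E$ is holomorphic on $\Omega^2$ and equals $1$ on the diagonal, and $M^{\pm1}$ are holomorphic near the diagonal.

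**Step 2: the square root.** We use the Toeplitz-plus-Hankel device for even symbols (compare [15]). Near a point with $a\ne b$, take $C=u^{-1}(\gamma)$ with $\gamma$ analytic.

The involution $Jf(z)=z^{-1}f(1/z)$ exchanges $H_\pm$ and commutes with $G$. The map $1\pm J$ identifies $H_+$ with the $\pm1$ eigenspace of $J$, and its inverse is $\Pi$. Therefore $L_\pm=\Pi G(1\pm J)|_{H_+}$ is invertible, with inverse $\Pi G^{-1}(1\pm J)|_{H_+}$.

Write $T=T(G)$. The operators $L_\pm-T$ are trace class, and
$$T=\tfrac12(L_++L_-),\qquad T(G^{-1})=\tfrac12(L_+^{-1}+L_-^{-1})=L_+^{-1}TL_-^{-1}.$$
Hence
$$E=\delta^2\det(L_+L_-^{-1}),\qquad \delta=\det(TL_+^{-1}).$$
The second factor never vanishes. So $E\ne0$ exactly when $T$ is invertible, and $E$ is locally a square. Since $\Omega^2$ is simply connected, $E=D^2$ for a holomorphic $D$ equal to $1$ on the diagonal. This proves part 1.

The map $K\mapsto\det(1+K)(1+K)^{-1}$ is entire on the trace class. So $\delta\,T(G^{\pm1})^{-1}$ are holomorphic, and by (6) so are $DM^{\pm1}$.

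**Step 3: the field equation.** This is the Liouville argument of [1, 10]. Differentiation in $b$ at fixed $u$ is
$$\nabla_b=\partial_b-\xi\partial_z,\qquad \xi=\frac{u_b}{u_z}=\frac{z(z+1)}{2r(z-1)}.$$
From $\nabla_bG=0$ we get $(\nabla_bX)X^{-1}=-Y^{-1}\nabla_bY$. This function is rational, with at most a simple pole at $z=1$. It vanishes at $0$ and equals $-A_b$ at $\infty$. The same argument applies to $a$, so
$$\nabla_bX=\frac z{1-z}A_bX,\qquad \nabla_aX=-\frac z{1+z}A_aX.\tag{7}$$
Write $X=I+zX_1+\cdots$. The terms of order $z$ give $\partial_b(rX_1)=rA_b$ and $\partial_a(rX_1)=-rA_a$. These imply (1), which proves part 2.

Put $\alpha=X_zX^{-1}$ and $\beta=Y^{-1}Y_z$. Taking residues in (7) at $z=1$ gives $\alpha(1)=rA_b$.

**Step 4: the conformal factor.** We first derive Widom's variation formula [14] on $C$. Let $B=G^{-1}\partial_bG=\xi G^{-1}G_z$. The formulas for the inverses give
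$$\partial_b\log E=\operatorname{tr}_{H_+}\big(X^{-1}\Pi XB-\Pi B\tilde X^{-1}\Pi\tilde X\big).$$
Write $X^{-1}\Pi X=\Pi+K_1$ and $\tilde X^{-1}\Pi\tilde X=\Pi+K_2$. The operators $K_j$ have analytic kernels, $\Pi K_1=K_1$ and $K_2\Pi=K_2$. So the trace equals
$$\operatorname{tr}B(K_1-K_2)=\frac1{2\pi i}\oint\operatorname{tr}B\,(X^{-1}dX-\tilde X^{-1}d\tilde X).$$
The substitution $z\mapsto1/z$ reverses orientation and fixes $B$, so the two terms contribute equally. Since $XG^{-1}G_zX^{-1}=\alpha+\beta$,
$$\partial_b\log E=\frac1{2\pi i}\oint\xi\operatorname{tr}\big[(\alpha+\beta)^2+\alpha^2-\beta^2\big]\,dz .$$
Choose the contour with $z=1$ inside.

- The first term is the pull-back of $\frac{u-a}{b-a}\operatorname{tr}(W^{-1}W')^2du$, which is exact on $\Omega$.
- The third term is holomorphic outside the contour and is $O(z^{-3})$.
- The second term has residue $r^{-1}\operatorname{tr}\alpha(1)^2=r\operatorname{tr}A_b^2$.

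Thus $\partial_b\log D=\frac r2\operatorname{tr}A_b^2$. The symmetry $a\leftrightarrow b$, $z\mapsto-z$ gives the other equation in (2).

**Step 5: reduction from Assumption 1.** An admissible contour passes through $\pm1$ [1, §3.2]. Inversion has no other fixed points, so it exchanges the two arcs of $\Gamma$ between them. Thus $\gamma=u(\Gamma)$ is a Jordan arc from $a$ to $b$. By Assumption 1, $W$ is holomorphic and invertible on a simply connected neighbourhood $\Omega$ of $\gamma$. For nearby $(\rho,v)$ the curve $\Gamma$ stays in $\mathcal A$.

Finally, $(\rho,v)$ are complex linear coordinates on $\Omega^2$, and $D\not\equiv0$. So $D$ cannot vanish on an open set of real $(\rho,v)$. ∎

## 3. Positive symbols

From now on $\sigma=-1$. Integrals over $\mathbb T$ use normalized measure, and $\|\cdot\|$ is the operator norm.

The space $\mathcal P$ is complete, simply connected and nonpositively curved. The maps $P\mapsto h^*Ph$ are isometries, and the geodesics are $h^*e^{tH}h$ with $H$ real diagonal. If $P^{-1}P'$ has eigenvalues $e^{\nu_j}$, then $\operatorname{dist}^2=\sum\nu_j^2$ and $q=\sum4\sinh^2(\nu_j/2)$. Hence
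$$\|P^{\pm1}\|\le e^{\operatorname{dist}(P,I)},\qquad \operatorname{dist}^2\le q\le\operatorname{dist}^2e^{\operatorname{dist}}.$$

The Wiener–Masani theorem [16] states that if $G\geq0$ and $\log\det G$ are integrable, then $G=\Theta^*\Theta$ with $\Theta\in H^2$ and $\det\Theta$ outer. If also $G^{-1}\in L^1$, then $\Theta^{-1}\in H^2$ by Smirnov's theorem. This gives (3), with $\log\det M=\int\log\det G$. Parseval's identity, applied to $X^{\pm1}$, gives
$$\Big(\int G^{-1}\Big)^{-1}\le M\le\int G.\tag{8}$$

The ratio $\det T_{N+1}/\det T_N$ is the determinant of a Schur complement. That complement is the minimum of $\int f^*Gf$ over matrix polynomials of degree at most $N$ with $f(0)=I$, so it is at least $M$. Thus the sequence in (4) is nondecreasing.

Define
$$Q=\iint_{\mathbb T^2}\frac{q(G(z),G(z'))}{|z-z'|^2}.$$

**Lemma 1.** *The factorization (3) is unique. If $G_k^{\pm1}\to G^{\pm1}$ in $L^2$, then $M_k\to M$ and $X_k\to X$ locally uniformly in the disc. Moreover $E\le\liminf E_k$ and $Q\le\liminf Q_k$.*

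*Proof.* We use the identity
$$M_kX_kX^{-1}-(XX_k^{-1})^*M=(X_k^{-1})^*(G_k-G)X^{-1}.$$
On the left, the zeroth Fourier coefficient is $M_k-M$, and the positive ones are those of $M_kX_kX^{-1}$. Taking $G_k=G$ proves uniqueness.

In general, $\|X_k^{-1}\|^2\le\|M_k\|\,\|G_k^{-1}\|$, and $M_k$ is bounded by (8). So $X_k^{-1}$ is bounded in $L^4$, and the right side tends to $0$ in $L^1$. This gives the convergence. The last two claims hold because $E$ is a supremum of continuous quantities, and by Fatou's lemma. ∎

We write $W\in\mathcal L$ if $W^{\pm1}\in L^p(a,b)$ for every $p<\infty$, and define convergence in $\mathcal L$ in the same way. The arcsine density is bounded below and lies in $L^{3/2}$. So these conditions are equivalent to the same conditions for $G^{\pm1}$ on $\mathbb T$.

With $t(x)=\log\frac{x-a}{b-x}$, the substitution $x=v+\rho\cos\theta$ gives
$$2\pi^2Q=\iint_{(a,b)^2}\frac{q(W(x),W(y))}{(x-y)^2}\cosh\frac{t(x)-t(y)}2\,dx\,dy.\tag{9}$$
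In particular $[W]^2\le2\pi^2Q$.

**Lemma 2.** *If $[W]<\infty$, then $W\in\mathcal L$ and $Q<\infty$. There are constants $\epsilon_0,C>0$, independent of the interval, such that $Q\le C[W]^2$ whenever $[W]\le\epsilon_0$.*

*Proof.* Let $\Delta=\operatorname{dist}(G(z),G(z'))$, and let $Q_0$ be $Q$ with $q$ replaced by $\Delta^2$. Regard $W$ as a function of $t$, and put $\mu(h)^2=\int\operatorname{dist}(W(t+h),W(t))^2dt$. Then
$$[W]^2=\int_{\mathbb R}\frac{\mu(h)^2\,dh}{4\sinh^2(h/2)},\qquad 2\pi^2Q_0=\int_{\mathbb R}\frac{\mu(h)^2\cosh(h/2)\,dh}{4\sinh^2(h/2)}.$$
Since $\mu$ is subadditive, $\mu(h)\le\frac2h\int_0^h\mu\le C[W]$ for $1\le h\le2$. Hence $\mu(h)\le C|h|[W]$ for $|h|\ge1$, and so $Q_0\le C[W]^2$.

For an arc $S$, let $e(S)=\iint_{S^2}\Delta^2/|z-z'|^2$. This tends to $0$ uniformly as $|S|\to0$. Any function $f=\operatorname{dist}(G,P)$ satisfies
$$|f(z)-f(z')|\le\Delta\le f(z)+f(z').$$
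So its BMO seminorm on $S$ is at most $C\sqrt{e(S)}$. The John–Nirenberg inequality on short arcs, with $P=I$, gives $W\in\mathcal L$.

Now suppose $e(S)$ is below a small absolute constant. Choose $P=G(z_0)$ so that the mean of $f^2$ on $S$ is at most the mean of $\Delta^2$ on $S^2$. John–Nirenberg then bounds the mean of $e^{2f}$ by a constant. The embedding $H^{1/4}\subset L^4$ gives
$$\Big(\frac1{|S|}\int_Sf^4\Big)^{1/2}\le\frac C{|S|^{1/2}}\iint_{S^2}\frac{\Delta^2}{|z-z'|^{3/2}}.$$
By $q\le\Delta^2e^\Delta$ and Cauchy–Schwarz, $|S|^{-2}\iint_{S^2}q$ obeys the same bound.

Integrate this bound over the centre of $S$, and over lengths $\ell\le\ell_0$ against $d\ell/\ell^2$. It follows that the part of $Q$ near the diagonal is at most $CQ_0$. The remaining part is finite because $W\in\mathcal L$. If $[W]$ is small, then $\ell_0$ is an absolute constant, and the choice $S=\mathbb T$ bounds the remaining part by $CQ_0$ as well. ∎

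**Lemma 3.** *Let $W\in H^{1/2}(a,b)$. There are matrix polynomials $W_k$, positive definite on $[a,b]$, with $W_k\to W$ in $\mathcal L$, $E_k\to E$ and $Q_k\to Q$. Moreover*
$$1+Q/2\le E\le e^{Q/2}.\tag{10}$$

*Proof.* First let $G$ be Lipschitz. The Szegő–Widom theorem [14] states that the limit (4) then equals $\det(T(G)T(G^{-1}))$, the quantity of §2.

Since $T(G^{-1})\ge T(G)^{-1}$, the product has eigenvalues $1+\kappa_j$ with $\kappa_j\ge0$. Also
$$\sum\kappa_j=-\sum_{k\ge1}k\operatorname{tr}\hat G_k\,\widehat{(G^{-1})}_{-k}=Q/2.$$
The last equality uses $q(P,P')=-\operatorname{tr}(P-P')(P^{-1}-P'^{-1})$, Douglas's formula and the evenness of $G$. This proves (10) for Lipschitz $G$.

The Fejér means of such a $G$ are positive polynomials in $\cos\theta$ and converge to $G$ in $C^{3/4}$. Both $E$ and $Q$ are continuous in that norm. So it suffices to approximate a general $G$ by even Lipschitz symbols.

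We use three facts about barycentres in nonpositively curved spaces [17]. Jensen's inequality holds for convex functions. Barycentres in products are taken componentwise. The barycentre is 1-Lipschitz for the Wasserstein-1 distance.

Let $\phi_\epsilon\geq 0$ be a smooth even approximate identity. Let $G_\epsilon(\theta)$ be the barycentre of $G(\theta-t)$ with respect to $\phi_\epsilon(t)dt$. Then $G_\epsilon$ is even and Lipschitz. Jensen's inequality gives
$$\operatorname{dist}(G_\epsilon(\theta),G(\theta))\le\int\phi_\epsilon(t)\operatorname{dist}(G(\theta-t),G(\theta))\,dt,\qquad \|G_\epsilon^{\pm1}\|^p\le\phi_\epsilon*e^{p\operatorname{dist}(G,I)}.$$
Hence $G_\epsilon^{\pm1}\to G^{\pm1}$ in every $L^p$ with $p<\infty$.

With $k=nN$, the Gram determinant formula reads
$$\det T_N(G)=\frac1{k!}\int_{\mathbb T^k}\big\langle(G(z_1)\otimes\cdots\otimes G(z_k))\,\Xi,\Xi\big\rangle .$$
Here $\Xi$ is the antisymmetrized tensor product of the vector functions $z^je_i$, $0\le j<N$. The integrand is convex on $\mathcal P^k$, because along a geodesic it is a sum of exponentials with nonnegative coefficients. For the same reason $q$ is convex on $\mathcal P^2$.

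Both $\det T_N$ and $Q$ are invariant under rotations of the symbol. So Jensen's inequality gives $\det T_N(G_\epsilon)\le\det T_N(G)$ and $Q_\epsilon\le Q$. Since $\log\det$ is affine along geodesics, $\int\log\det G_\epsilon=\int\log\det G$. Thus $E_\epsilon\le E$. Lemma 1 now gives $E_\epsilon\to E$ and $Q_\epsilon\to Q$. ∎

## 4. The correspondence on one null line

The map $z\mapsto u$ identifies the unit disc with $\hat{\mathbb C}\setminus[a,b]$, and we use it to define Hardy spaces there. Put
$$\lambda=\frac{1+z}{1-z}=\sqrt{\frac{u-a}{u-b}},\qquad\operatorname{Re}\lambda>0.$$
At fixed $u$, equations (7) read
$$\partial_bX=\omega_bX,\quad\partial_aX=\omega_aX,\qquad\omega_b=\tfrac12(\lambda-1)A_b,\quad\omega_a=\tfrac12(\lambda^{-1}-1)A_a.\tag{11}$$

The *flux* of a locally absolutely continuous path $m:(a,b]\to\mathcal P$ is
$$F(m)=\int_a^b(s-a)|m'|^2ds.$$
For a path of finite flux, define $X_m(u,s)$ by
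$$\partial_sX=\tfrac12\Big(\sqrt{\tfrac{u-a}{u-s}}-1\Big)m^{-1}m'\,X,\qquad X|_{s=a}=I.\tag{12}$$
For smooth paths this is, up to gauge, the construction of [9].

Flux is invariant under affine changes of the interval. Replacing $m$ by $h^*mh$ replaces $X$ by $h^{-1}Xh$. In the proofs of this section we take $[a,b]=[0,1]$.

**Lemma 4.** *Let $F(m)<\infty$.*

*(a) There is $W_m\in\mathcal L$ such that, for each $c\in(a,b]$, the factors (3) of $W_m$ on $[a,c]$ are $X_m(\cdot,c)$ and $m(c)$. Moreover $X_m(\cdot,c)^{\pm1}\in H^p$ for all $p<\infty$.*

*(b) Suppose $F(m_k)$ is bounded and $m_k\to m$ in $H^1(a+\delta,b)$ for every $\delta>0$. Then $X_{m_k}(\cdot,b)^{\pm1}\to X_m(\cdot,b)^{\pm1}$ in $L^p(\mathbb T)$ for all $p<\infty$. Hence $W_{m_k}\to W_m$ in $\mathcal L$.*

*Proof.* Let $g=\sqrt s\,|m'|$, so that $\|g\|_2^2=F$. For $s\le\delta\le1$, Cauchy–Schwarz gives
$$\operatorname{dist}(m(s),m(\delta))\le\sqrt{F\log(\delta/s)}\le\tfrac12F+\tfrac12\log(\delta/s).$$
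If we normalize $m(\delta)=I$, it follows that
$$\|m^{-1}m'\|\le e^{F/2}\sqrt\delta\,g(s)/s\qquad(s\le\delta).\tag{13}$$
Also $\lambda=(1-s/u)^{-1/2}$ satisfies $|\lambda-1|\le s/|u|$ for $s\le|u|/2$.

Take first $\delta=1$. The coefficient in (12) is then $O(g)$, locally uniformly for $u\in\hat{\mathbb C}\setminus[0,1]$. So $X$ is well defined, holomorphic and invertible, and it equals $I$ at $u=\infty$.

*Hardy bounds.* The matrix $Z=X^*mX$ satisfies
$$Z'=(\operatorname{Re}\lambda)\,X^*m'X,\qquad\text{so}\qquad|Z'|=(\operatorname{Re}\lambda)\,|m'|.\tag{14}$$
Now take $\delta=\min(1,|u|/2)$. By (13), the coefficient in (12) has $L^1(0,\delta)$ norm at most $e^{F/2}\sqrt F$. Hence $\operatorname{dist}(Z(\delta),m(\delta))\le C_F$, and this bound does not depend on the normalization.

For $s\ge|u|/2$ we have $(1+|\lambda|)s^{-1/2}\le4|u-s|^{-1/2}$. Therefore
$$\operatorname{dist}(Z(1),m(1))\le C_F+4\Phi(u),\qquad\Phi(u)=\int_0^1\frac{g(s)\,ds}{|u-s|^{1/2}}.$$
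So $\|X(u,1)^{\pm1}\|\le Ce^{2\Phi(u)}$, where $C$ depends only on bounds for $F$ and $m(1)^{\pm1}$.

For $s=u(e^{i\varphi})$ we have $|u(z)-s|=|z-e^{i\varphi}||z-e^{-i\varphi}|/(4|z|)$. Since $|te^{i\theta}-e^{i\varphi}|^2\ge t|e^{i\theta}-e^{i\varphi}|^2$, this gives
$$|u(te^{i\theta})-s|\ge|u(e^{i\theta})-s|\qquad(0<t<1).\tag{15}$$
Thus $\Phi$ is dominated along each radius by its boundary value.

Young's convolution inequality gives $\|\Phi\|_{L^k(0,1)}\le C\sqrt{kF}$ for $k\ge2$. Summing the exponential series, $e^\Phi\in L^p$ for every $p<\infty$. Hence $X(\cdot,1)^{\pm1}\in H^p$, with norms controlled by $p$, $F$ and $m(1)^{\pm1}$.

*Boundary values.* Let $x\in(0,1)$ with $\Phi(x)<\infty$. By (15) and dominated convergence, the radial limits of $X$ at $x\pm i0$ solve (12) with the boundary values of $\lambda$.

For $s<x$, $\lambda$ is positive and is the same on both banks. For $s>x$ it is purely imaginary, so $Z$ is constant there by (14). Therefore, on both banks and for every $c>x$,
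$$X(x\pm i0,c)^*\,m(c)\,X(x\pm i0,c)=X(x,x)^*\,m(x)\,X(x,x)=:W_m(x).$$
The Hardy bounds apply equally on $[0,c]$. This proves (a).

For (b), fix $x$ and let $\eta<x/2$. By (13), the coefficients have $L^1(0,\eta)$ norm at most $C\sqrt\eta/x$, uniformly in $k$. On $(\eta,1)$ they differ by at most
$$|x-s|^{-1/2}\,\|m_k^{-1}m_k'-m^{-1}m'\|,$$
whose integral over $s$ and $x$ tends to $0$. So the boundary values of $X_{m_k}^{\pm1}$ converge in measure. The uniform $L^p$ bounds finish the proof. ∎

**Proposition 5.** *The map $m\mapsto W_m$ is a bijection from paths of finite flux onto $H^{1/2}((a,b);\mathcal P)$. Its inverse is $W\mapsto M_W(a,\cdot)$, and $F(m)=2\log E(W_m)$.*

*Proof.* Suppose first that $W$ is analytic and positive on $[0,1]$. Then $T(G)$ is invertible on every subinterval, and the factorization of Theorem A is (3). Put $m=M_W(0,\cdot)$. Integrating (2) from the diagonal gives $F(m)=2\log E$. The factor $X$ satisfies (11), and it tends to $I$ at the diagonal by Lemma 1. So $X=X_m$.

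Next let $m$ be any path of finite flux. Make it constant near $0$, and then approximate it in $H^1(0,1)$ by polynomials. This gives positive polynomial paths $m_k$ as in Lemma 4(b), with $F(m_k)\to F(m)$.

For $u=x$, the substitution $s=x(1-t^2)$ turns (12) into
$$\partial_tX=-x(1-t)\,(m_k^{-1}m_k')\big(x(1-t^2)\big)\,X,\qquad X|_{t=1}=I.$$
So $W_{m_k}$ is analytic on $[0,1]$, and $2\log E(W_{m_k})=F(m_k)$. By (10), $Q(W_{m_k})$ is bounded. Lemmas 4(b) and 1 now give
$$W_m\in H^{1/2},\qquad 2\log E(W_m)\le F(m).$$

Conversely, let $W\in H^{1/2}$ and take $W_k$ from Lemma 3. By Lemma 1, the paths $m_k=M_{W_k}(0,\cdot)$ converge pointwise to $m=M_W(0,\cdot)$. Their fluxes converge to $2\log E(W)<\infty$. So they converge uniformly, and weakly in $H^1$, on each $[\delta,1]$. It follows that
$$F(m)\le2\log E(W).$$
For $u\notin[0,1]$, the coefficients in (12) are bounded in $L^2(0,1)$ by (13), and they converge weakly. By Arzelà–Ascoli and uniqueness for (12), $X_{m_k}(u,1)\to X_m(u,1)$. By Lemma 1, the same sequence converges to the factor of $W$. Hence $W=W_m$, and the two inequalities combine to give the identity. ∎

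The reflection $u\mapsto-u$ gives the same results on lines $b=\text{const}$, with $\omega_a$ in place of $\omega_b$.

## 5. Proof of Theorem B

### From monodromy matrices to solutions

Let $W\in H^{1/2}_{\rm loc}$. Proposition 5 and its reflection give the identities in part 2. They show that $\psi$ increases with the interval $[a,b]$, and integrating them gives (5). By (10) and Lemma 2, $\psi\le Q/4\to0$ as the interval shrinks to a point. This proves part 2.

Fix $[c_1,c_2]\subset\mathcal I$, and take $W_k$ from Lemma 3 on this interval. The maps $M_k=M_{W_k}$ solve (1) by Theorem A, and they converge pointwise to $M_W$ by Lemma 1.

By monotonicity, the flux of $M_k$ on any null segment of the triangle is at most $4\psi_k(c_1,c_2)$, which is bounded in $k$. So, away from the axis, the $M_k$ are locally equicontinuous and locally bounded in $H^1$. Hence $M_k\to M_W$ locally uniformly, and $M_k^{-1}dM_k\rightharpoonup M_W^{-1}dM_W$ in $L^2_{\rm loc}$. Equation (1) is linear in $A$, so $M_W$ is a weak solution.

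### Injectivity

Suppose $W^{\pm1}\in L^p_{\rm loc}$ with $p>2$, and let $v$ be an $L^p$ Lebesgue point of both. Hölder's inequality gives $\int G^{\pm1}\to W(v)^{\pm1}$ as $\rho\to0$. By (8), $M_W\to W(v)$.

So $W\mapsto M_W$ is injective on this larger class. Once surjectivity is proved, it follows that no other $W$ in this class gives a solution of locally finite energy.

Uniqueness in (3) and the evenness of $G$ give $M_{\overline W}=\overline{M_W}$. Also $\log\det M=\int\log\det G$. Together with the axis limit, these prove the claims on reality and determinants.

### Surjectivity

**Lemma 6.** *Let $M$ be a weak solution on a convex open set, and let $u\notin\mathbb R$. There is an invertible matrix function $\Psi(u;a,b)$ that solves (11) along every null line.*

*Proof.* The identity $dA+A\wedge A=0$ holds by mollification. Combined with (1), it gives
$$2\partial_aA_b=\frac{A_b-A_a}{b-a}-[A_a,A_b],\qquad2\partial_bA_a=\frac{A_b-A_a}{b-a}+[A_a,A_b].$$
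The right sides are in $L^1_{\rm loc}$. So $a\mapsto A_b(a,\cdot)$ is absolutely continuous with values in $L^1_{\rm loc}$, and likewise $b\mapsto A_a(\cdot,b)$. By continuity, $dM=MA$ then holds along every null line.

Using $\lambda_a=(\lambda^{-1})_b=-(\lambda-\lambda^{-1})/(2(b-a))$, we obtain
$$\partial_a\omega_b=\partial_b\omega_a+[\omega_a,\omega_b]\quad\text{in }L^1_{\rm loc}.$$
On a rectangle, let $U(s,s')$ be the propagator of $\omega_b(a,\cdot)$ from $s'$ to $s$. It depends smoothly on the coefficient in $L^1$. So it is absolutely continuous in $a$, and for a.e. $a$
$$\partial_aU(b_2,b_1)=\int_{b_1}^{b_2}U(b_2,s)\,\partial_a\omega_b\,U(s,b_1)\,ds=\int_{b_1}^{b_2}\partial_s\big(U(b_2,s)\,\omega_a\,U(s,b_1)\big)\,ds.$$
This equals $\omega_a(a,b_2)U(b_2,b_1)-U(b_2,b_1)\omega_a(a,b_1)$. Thus transport around every rectangle is trivial. The resulting local solutions patch together because the domain is simply connected. ∎

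Let $M$ be a weak solution satisfying (5). Call $a$ *good* if $M(a,\cdot)$ has finite flux near the axis, and define good $b$ likewise. By Fubini's theorem, almost all $a$ and $b$ are good.

For good $a<b$, Proposition 5 gives two $H^{1/2}$ monodromy matrices on $(a,b)$. The line of constant $a$ gives $W_a$, with factor $X^{(1)}$. The line of constant $b$ gives $W^b$, with factor $X^{(2)}$. Both have middle factor $M(a,b)$. We must show that they agree.

Put $R_{ab}=(X^{(2)})^{-1}X^{(1)}$, which lies in every $H^p$ with $p<\infty$. Its boundary values $R^\pm$ on the two banks of $(a,b)$ satisfy
$$W_a=(R^\pm)^*\,W^b\,R^\pm .$$
So the jump $V=(R^-)^{-1}R^+$ satisfies $V^*W_aV=W_a$, and is therefore similar to a unitary matrix. Hence
$$\eta_{ab}(x)=n-\operatorname{Re}\operatorname{tr}V(x)\in[0,2n]$$
vanishes exactly where $V=I$. We show that $\eta_{ab}=0$ in three steps.

*Step 1: the function $\eta$ is local.* By Lemma 6, for nonreal $u$ we have $X^{(1)}=\Psi C_a^{-1}$ and $X^{(2)}=\Psi(C^b)^{-1}$. Here $C_a(u)$ does not depend on $b$, and $C^b(u)$ does not depend on $a$. Thus $R_{ab}=C^bC_a^{-1}$. For good $a<a'<b'<b$,
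$$R_{ab}=\big(C^b(C^{b'})^{-1}\big)\,R_{a'b'}\,\big(C_{a'}C_a^{-1}\big).$$
The last factor equals $R_{a'c}^{-1}R_{ac}$ for every good $c>a'$, so it is holomorphic and invertible off $[a,c]$. Letting $c\downarrow a'$ shows that it has no jump on $(a',b')$. The same argument applies to the first factor. So the jumps of $R_{ab}$ and $R_{a'b'}$ are conjugate, and $\eta_{ab}=\eta_{a'b'}$ a.e. on $(a',b')$.

*Step 2: small flux gives small $\eta$.* Let $f(a',b')$ be the sum of the fluxes on the two null segments from $(a',b')$ to the axis. Let $\chi(t)\le2n$ be the supremum of the mean of $\eta_{a'b'}$ on $(a',b')$, over all good pairs with $f\le t$. We claim that $\chi(t)\to0$ as $t\to0$.

Take a sequence of good pairs with $f\to0$. Rescale each interval to $[0,1]$ and normalize $M(a',b')=I$, which only conjugates $V$. Both paths then converge to the constant path in the sense of Lemma 4(b). So $X^{(1)},X^{(2)}\to I$ in measure on $\mathbb T$. Since $\eta$ is bounded, its mean tends to $0$.

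*Step 3: averaging.* Fix good $a<b$. By Steps 1 and 2,
$$\int_{a+\epsilon}^{b-\epsilon}\eta_{ab}\,dx\le\int_a^{b-\epsilon}\frac1\epsilon\int_{a'}^{a'+\epsilon}\eta_{ab}\,dx\,da'\le\int_a^{b-\epsilon}\chi\big(f(a',a'+\epsilon)\big)\,da'.$$
The integral $\int f(a',a'+\epsilon)\,da'$ is at most the integral (5) restricted to a strip of width $\epsilon$ along the axis. It therefore tends to $0$. As $\chi$ is bounded, the right side above tends to $0$, and $\eta_{ab}=0$ a.e.

Thus $R(z)=R(1/z)$ a.e. on $\mathbb T$. A Hardy-class function with this symmetry is constant, so $R=R(0)=I$. Hence $W_a=W^b$ on $(a,b)$ for all good pairs.

These functions therefore patch to a single $W\in H^{1/2}_{\rm loc}(\mathcal I)$. By Proposition 5, $M=M_W$ on every good line, and by continuity everywhere. This completes part 1.

### The energy

By part 2, $\psi$ is continuous, lies in $W^{1,1}_{\rm loc}$, and satisfies $\psi_\rho=\frac14\rho(|M_\rho|^2+|M_v|^2)$. On each line $v=\text{const}$ it increases from $0$ to $\sup\psi$. So $\mathcal E=\sup\psi$ for a.e. $v$. The lower bound now follows from (9) and (10).

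For the upper bound, assume $\Lambda<\infty$. Average the inequality $\psi(-\ell,\ell)\le\psi(a,b)\le Q/4$ over $a\in[-2\ell,-\ell]$ and $b\in[\ell,2\ell]$. We have
$$e^{(t(y)-t(x))/2}\le\frac{4\ell}{\sqrt{(x-a)(b-y)}}.$$
So the averaged weight in (9) is at most $16$, and it tends to $1$ pointwise as $\ell\to\infty$. Dominated convergence gives $\mathcal E\le\Lambda/(8\pi^2)$. ∎

## 6. Proof of Theorem C

Enlarge the rectangle slightly, so that $M$ is of Sobolev class $H^1$ on the sides $a=a_0$ and $b=b_0$. Extend these two paths to the axis by the constant value $M(a_0,b_0)$.

Proposition 5 gives $H^{1/2}$ monodromy matrices on $(a_0,b_1)$ and on $(a_1,b_0)$. Both equal $M(a_0,b_0)$ on the overlap $(a_0,b_0)$. Together they define $W\in H^{1/2}(a_1,b_1)$.

Normalize $\Psi$ from Lemma 6 by $\Psi(a_0,b_0)=I$. On the two chosen sides, $\Psi$ is the factor $X$ of $W$.

Fix a point $(a,b)$ of the rectangle such that $M$ is of class $H^1$ on both null segments through it. Almost every point qualifies. Then
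$$\Psi(a,b)=U\,\Psi(a,b_0),\qquad U=X_m(\cdot,b),\qquad m(s)=M(a,\max(s,b_0)).$$
By Lemma 4, $U^{\pm1}\in H^p$ for all $p<\infty$, and $U^*M(a,b)U=M(a,b_0)$ on both banks of $(a,b_0)$. By Littlewood's subordination theorem, $\Psi(a,b_0)^{\pm1}$ also lie in every $H^p$ of the smaller domain $\hat{\mathbb C}\setminus[a,b]$.

So $\Psi(a,b)^{\pm1}\in H^2$, the value of $\Psi(a,b)$ at $u=\infty$ is $I$, and
$$\Psi(a,b)^*\,M(a,b)\,\Psi(a,b)=W$$
on both banks of $(a,b_0)$. The route through $(a_0,b)$ gives the same identity on $(a_0,b)$. These two intervals cover $(a,b)$. By uniqueness in (3), $M(a,b)=M_W(a,b)$. Continuity extends this equality to the whole original rectangle.

Finally, consider the Kasner solution $M=\operatorname{diag}(\rho^4,\rho^{-4})$. Suppose it came, on some open set, from the canonical factorization of an analytic monodromy matrix on an admissible contour. By Theorem A, $Dr^{-4}$ would then be holomorphic on $\Omega^2$. This is impossible, because $D=1$ where $r=0$. ∎
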